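\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\O}{{\mathcal O}}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title[Existential closedness for Painlev\'e VI]{Existential closedness for the sixth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zilber's existential closedness problem asks which algebraic varieties meet the graph of a given transcendental map.
We solve it for surfaces and the Riemann--Hilbert map of the sixth Painlev\'e equation, for all values of the parameters.
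Every algebraic surface satisfying an obvious necessary condition meets the graph in a Zariski dense set, and we count the intersection points.
We then treat the Painlev\'e flow between two times. A non-degenerate algebraic two-point boundary value problem has a Zariski dense set of solutions unless it is also algebraic in the monodromy data.
For separated boundary conditions we obtain a Weyl law, whose constant depends on the hyperbolic distance of the two times.
\end{abstract}

\maketitle

\section*{Introduction and statement of main results}

In all that follows, $(\lambda_1,\dots,\lambda_4)\in\C^4$ is fixed and arbitrary.
For $t\in\PP\setminus\{0,1,\infty\}$, let $\M=\M_t$ be the moduli space of stable parabolic connections of rank $2$ on $\PP$ with logarithmic poles at $0,1,t,\infty$ and exponents $\lambda_i$.
It is a smooth quasi-projective surface, the space of initial conditions of Painlev\'e VI at time $t$ \cite{IIS1,IIS2}.
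Taking monodromy defines the Riemann--Hilbert map
$$
  \RH\colon \M\to S
$$
to an affine cubic surface. Solving Painlev\'e VI along a path from $t$ to $t'$ defines a biholomorphism
$$
  \Phi\colon \M\to\M'=\M_{t'}
$$
which preserves monodromy. We study the intersections of the graphs of these two transcendental maps with algebraic surfaces, that is, with varieties of complementary dimension.

For the exponential map, B.\;Zilber \cite{Zi} conjectured that an algebraic variety meets the graph unless there is a geometric obstruction. This is the existential closedness problem.
Cases of it were proven by W.\;D.\;Brownawell and D.\;Masser \cite{BM}, V.\;Mantova and D.\;Masser \cite{MM}, and F.\;Gallinaro \cite{Ga}. Versions for abelian and Shimura varieties are studied in \cite{AKM,EZ}.
In rank one the Riemann--Hilbert map is induced by the exponential. In higher rank the group structure disappears, and we know of no moduli space for which the problem has been solved.

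Some particular intersections are understood.
S.\;Baba \cite{Ba} showed that the varieties of $\mathrm{SL}_2$-opers of two distinct closed marked Riemann surfaces meet in a non-empty discrete set.
K.\;Iwasaki and T.\;Uehara \cite{IU} counted the periodic solutions of Painlev\'e VI.
Opers with four singular points and a reality condition on the monodromy were investigated by F.\;Beukers \cite{Be} and by P.\;Etingof, E.\;Frenkel and D.\;Kazhdan \cite{EFK}.
Our aim is to allow arbitrary algebraic conditions.

We measure the size of $x\in\M$ by $r(x)=|H(x)|^{1/2}$, where $H$ is the accessory parameter normalized as in Subsection~\ref{ssec:normal}. At infinity, $r(x)$ is comparable to $\log\|\RH(x)\|$.

\begin{theorem}\label{thm:RH}
Let $V\subset\M\times S$ be a closed irreducible algebraic surface on which neither $\RH(x)$ nor $y$ is constant. Then the set
$$
  \{(x,y)\in V:\ y=\RH(x)\}
$$
is Zariski dense in $V$, and it is discrete outside a compact set. The number of its isolated points with $r(x)\le R$ is
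$$
  c(V)\,R+O(\log R),
$$
where the constant $c(V)>0$ is given by \eqref{eq:cV}.
\end{theorem}

The hypothesis is necessary, for otherwise the solutions lie in a compact analytic set of dimension at most one.
Discreteness yields an analogue of the theorem of J.\;Ax \cite{Ax}.

\begin{cor}\label{cor:Ax}
Let $U$ be an irreducible analytic germ in the graph of $\RH$ on which $\RH$ is not constant. Then the Zariski closure of $U$ in $\M\times S$ has dimension at least $\dim U+2$.
\end{cor}

Let $E,E'$ be the double covers of $\PP$ branched over the poles at times $t,t'$. Let $\tau,\tau'$ be their period ratios in the upper half-plane, related by continuation along the given path.
We assume that the path is not a contractible loop. This means that $\tau\ne\tau'$, so that
$$
  \delta=\frac{|\tau-\tau'|^2}{\im\tau\,\im\tau'}=4\sinh^2\frac{d_{\mathrm{hyp}}(\tau,\tau')}{2}>0 .
$$

\begin{theorem}\label{thm:flow}
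Let $V\subset\M\times\M'$ be a closed irreducible algebraic surface on which neither $\RH(x)$ nor $\RH'(x')$ is constant.
\begin{enumerate}
\item The set $\{(x,x')\in V:\ x'=\Phi(x)\}$ is Zariski dense in $V$, except possibly when $(\RH\times\RH')(V)$ is algebraic and $E,E'$ are isogenous.
\item If $V=C\times C'$ is a product of curves, then this set is always Zariski dense, and it is discrete outside a compact set. The number of its isolated points with $r(x)\le R$ is
$$
  \frac{\deg C\cdot\deg C'}{8\pi}\,\delta R^2+O(R\log R),
$$
where $\deg C\geq 1$ is the total order of the poles of $H$ at the ends of $C$.
\end{enumerate}
\end{theorem}

The exception does occur: for a closed path and the diagonal $V$, one obtains the periodic problem of \cite{IU}.
The simplest instance of the second part is the Dirichlet problem.

\begin{cor}\label{cor:Dirichlet}
Let $q_0\notin\{0,1,t,\infty\}$ and $q_0'\notin\{0,1,t',\infty\}$. Infinitely many solutions of Painlev\'e VI along the given path satisfy $q(t)=q_0$ and $q(t')=q_0'$. The number of them with $1\ll r\le R$ is $\delta R^2/2\pi+O(R\log R)$.
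\end{cor}

Our results concern one copy of each graph. Zilber's conjecture also involves all Cartesian powers of the graph, and we do not prove the analogous statement for those, nor do we treat the irregular Painlev\'e equations.

The proofs combine an estimate for traces, valid on the whole end of $\M$, with intersection theory on a compactification of $V$.
Estimating monodromy along flat geodesics is a standard WKB technique, see \cite{Si,GMN,Du}.
The comparison of the three trace co-ordinates through a triangle of periods is due to Sz.\;Szab\'o \cite[Section~4]{Sz}, who applied it to the non-abelian Hodge correspondence.
We correct lattice points to exact solutions in the manner of \cite{BM}.

Section~\ref{sec:prep} collects the facts we use on $\M$ and $S$.
Section~\ref{sec:growth} contains the trace estimate, and Section~\ref{sec:divisor} turns it into a statement about divisors.
Sections~\ref{sec:RH} and~\ref{sec:flow} are devoted to the two theorems and their corollaries.

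\section{Preparatory material}\label{sec:prep}

\subsection{Connections and monodromy}

Write $t_1,\dots,t_4$ for the four poles. A point of $\M$ is a bundle $\E$ of rank $2$ and degree $-1$ with a logarithmic connection and compatible lines in the fibers over the $t_i$, stable for fixed general weights.
The residues have eigenvalues $\pm\lambda_i$ for $i\le3$, and $\lambda_4,1-\lambda_4$ for $i=4$. Irreducible connections are always stable.
The monodromy lies in $\mathrm{SL}_2(\C)$, and the character variety is the Fricke cubic
\begin{equation}\label{eq:cubic}
  S:\quad y_1y_2y_3+y_1^2+y_2^2+y_3^2-s_1y_1-s_2y_2-s_3y_3+s_4=0,
\end{equation}
whose coefficients depend only on the $\lambda_i$ \cite{CL}.
Let $F\subset S$ be the finite set of characters of representations that are reducible or have a scalar local monodromy.

We use the following results of M.\;Inaba, K.\;Iwasaki and M.-H.\;Saito \cite{IIS1,IIS2}, valid for all exponents.
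\begin{itemize}
\item $\M$ is a smooth irreducible quasi-projective surface.
\item $\RH$ is holomorphic, proper and surjective, and it is biholomorphic over $S\setminus F$.
\item Isomonodromic deformation along a path is a biholomorphism $\Phi$ satisfying $\RH'\circ\Phi=\RH$, the fundamental groups being identified along the path.
\end{itemize}
We set $\M^\circ=\RH^{-1}(S\setminus F)$. Its complement is compact and analytic, hence algebraic. For $x\in\M^\circ$, the equation $x'=\Phi(x)$ is equivalent to $\RH'(x')=\RH(x)$.

\subsection{Periods and traces}

Write $E=\C/\Lambda$, with flat co-ordinate $\xi$ scaled so that $E$ has area $1$.
A closed straight line in $E$ avoiding the ramification points projects to a simple closed curve in the punctured sphere. The isotopy class of this curve depends only on the direction of the line.
The co-ordinates $y_1,y_2,y_3$ are the traces along three such curves. Their directions are periods with
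\begin{equation}\label{eq:triangle}
  \omega_1+\omega_2+\omega_3=0,
\end{equation}
any two of which form a basis of $\Lambda$. We put $\rho_j=y_j\circ\RH$.

When $|y_1|$ and $|y_2|$ are both large, dividing \eqref{eq:cubic} by $(y_1y_2)^2$ gives
\begin{equation}\label{eq:sheets}
  u^2+(1+o(1))u+o(1)=0,\qquad u=\frac{y_3}{y_1y_2}.
\end{equation}
So this part of $S$ consists of two \emph{sheets}: $S^+$, on which $u\to-1$, and $S^-$, on which $u\to0$. A point of a given sheet is determined by $(y_1,y_2)$.
The same holds for any permutation of the indices.

\subsection{A normal form}\label{ssec:normal}

Choose an affine co-ordinate $z$ in which all $t_i$ are finite. Then $d\xi=dz/\sqrt{P}$ for a quartic polynomial $P$ with roots $t_i$.

Let $x\in\M^\circ$ and write $\E=\O(n)\oplus\O(-1-n)$ with $n\ge0$. By irreducibility, the connection induces a non-zero map
$\O(n)\to\O(-1-n)\otimes\O(2)$.
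Hence $n=0$, and this map has a single zero $q\in\PP$. Along an isomonodromic deformation, $q$ is the solution of Painlev\'e VI.

Suppose $q\ne\infty$. In the standard frame over $\C$, the connection is
$$
  d+\begin{pmatrix}a&b\\c&T-a\end{pmatrix}\frac{dz}{P},\qquad \deg a\le2,\quad \deg b\le3,\quad \deg c=1.
$$
Here $T$ is a cubic polynomial determined by the exponents.
After an automorphism of $\E$ we have $c=z-q$ and $a=p$ for a constant $p$, and this form is unique.

The determinant of the matrix now has degree at most $4$, and its values at the $t_i$ are prescribed by the exponents. Let $\Delta$ be the polynomial of degree at most $3$ with these values. Then
\begin{equation}\label{eq:H}
  p(T-p)-(z-q)b=\Delta-HP
\end{equation}
for a number $H$, the \emph{accessory parameter}.
The construction is algebraic in families, so $q\colon\M^\circ\to\PP$ is a morphism and $p,H$ are regular where $q\ne\infty$. Evaluating \eqref{eq:H} at $z=q$ gives
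\begin{equation}\label{eq:pH}
  p^2-T(q)p+\Delta(q)=HP(q).
\end{equation}
We always denote by $k$ a square root of $H$.

\subsection{Two analytic lemmas}

\begin{lem}\label{lem:log}
Let $f$ be holomorphic on a convex domain $\Omega\subset\C^2$, with $\log|f|$ bounded. Then $\|d\log f\|=O(1/\operatorname{dist}(\cdot,\partial\Omega))$. The corresponding bound holds on each complex line separately.
\end{lem}

\begin{proof}
Apply the gradient estimate for bounded harmonic functions to $\log|f|$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $A$ be a linear automorphism of $\C^2$. Let $g\colon\Omega\to\C^2$ be holomorphic on a convex domain, with $\|A^{-1}dg\|\le1/2$. Then $A+g$ is biholomorphic onto its image.
If the closed ball of radius $2\|A^{-1}g(\zeta_0)\|$ about $\zeta_0$ lies in $\Omega$, then it contains a solution of $A\zeta+g(\zeta)=A\zeta_0$.
\end{lem}

\begin{proof}
The map $\zeta\mapsto\zeta_0-A^{-1}g(\zeta)$ is $\frac12$-Lipschitz on $\Omega$ and sends the ball to itself.
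\end{proof}

\section{Growth of traces}\label{sec:growth}

\begin{prop}\label{prop:growth}
For every $\varrho>0$, uniformly on $\{x\in\M^\circ:\ |q|\le\varrho\}$ we have
\begin{equation}\label{eq:growth}
  \log^+|\rho_j(x)|=|\re(k\omega_j)|+O(1),\qquad j=1,2,3.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:pH} we have $p=O(1+|k|)$. If $|k|\le1$, then \eqref{eq:H} shows that the normal form has bounded coefficients, so the traces are bounded. Assume $|k|\ge1$.

At most eight points of $E$ lie over $t_1,\dots,t_4$, $q$ and $z=\infty$. Choose a closed line of direction $\omega_j$ whose distance from these points is bounded below independently of $q$.
On this line, $z$, $1/P$ and $1/(z-q)$ are uniformly bounded.

For a horizontal section $(u_1,u_2)$, set
$$
  v=u_2,\qquad w=\frac{(z-q)u_1-pu_2}{k\sqrt P}.
$$
This change of frame is single-valued and invertible on the closed line, so it preserves the trace. Using $d/d\xi=\sqrt P\,d/dz$ and \eqref{eq:H}, we find
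\begin{align*}
  \frac{dv}{d\xi}&=-kw-\frac{T}{\sqrt P}\,v,\\
  \frac{dw}{d\xi}&=-kv+\frac{\Delta}{kP}\,v+\frac{\sqrt P\,w+(p/k)v}{z-q}-\frac{dP/dz}{2\sqrt P}\,w .
\end{align*}
Apart from the first term on each line, all coefficients are uniformly bounded.
Parameterize the line by $\xi_0+s\omega_j$ with $0\le s\le1$, and put $\kappa=k\omega_j$. We choose the sign of $k$ so that $\re\kappa\ge0$.
The vector $f=(v-w,v+w)$ satisfies
\begin{equation}\label{eq:ode}
  \frac{df}{ds}=\bigl(\diag(\kappa,-\kappa)+B(s)\bigr)f,\qquad \|B\|\le C.
\end{equation}

\begin{lem}
The trace of the time-one map of \eqref{eq:ode} is $O(e^{\re\kappa})$. If $\re\kappa\ge1$, it equals
$$
  e^{\kappa}\left(\exp\int_0^1B_{11}\,ds+O\Bigl(\frac1{\re\kappa}\Bigr)\right).
$$
\end{lem}

\begin{proof}
Write the fundamental matrix as $e^{\kappa s}G(s)$, with $G(0)=\mathrm I$. Then
$$
  dG/ds=(\diag(0,-2\kappa)+B)G,
$$
so $\|G\|\le e^C$. Variation of constants in the second row gives
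$$
  G_{21}(s)=O(1/\re\kappa),\qquad G_{22}(1)=e^{-2\kappa}+O(1/\re\kappa).
$$
It remains to integrate $dG_{11}/ds=B_{11}G_{11}+B_{12}G_{21}$.
\end{proof}

The modulus of $\exp\int B_{11}$ lies between $e^{-C}$ and $e^C$. So the lemma gives \eqref{eq:growth} when $\re\kappa$ is large, and its first assertion covers bounded $\re\kappa$.
\end{proof}

We record three consequences. First, when $q$ is bounded, $x$ tends to infinity in $\M$ if and only if $k\to\infty$, and then
\begin{equation}\label{eq:size}
  \log\|\RH(x)\|\asymp|k| .
\end{equation}
This follows because $\RH$ is proper and $\omega_1,\omega_2$ are independent over $\R$.

\begin{lem}\label{lem:sheet}
Suppose that $q$ is bounded and that $|\re(k\omega_1)|$ and $|\re(k\omega_2)|$ are sufficiently large. Then $\RH(x)$ lies on $S^+$ if $\re(k\omega_1)$ and $\re(k\omega_2)$ have the same sign, and on $S^-$ otherwise.
\end{lem}

\begin{proof}
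By \eqref{eq:triangle} and \eqref{eq:growth}, the quotient $|\rho_3/\rho_1\rho_2|$ is bounded below in the first case and tends to $0$ in the second.
\end{proof}

\begin{lem}\label{lem:sign}
Let $a,b\in\R^3$ each have co-ordinate sum zero. If $|a_j|=|b_j|+O(1)$ for all $j$, then $b=\pm a+O(1)$.
\end{lem}

\begin{proof}
Permuting indices and changing the signs of $a$ and $b$, we may assume $a_1,b_1\ge0\ge a_2,a_3$. Then
$$
  (b_2+|b_2|)+(b_3+|b_3|)=-b_1+|b_2|+|b_3|=O(1).
$$
Both summands on the left are non-negative, so $b_j=-|b_j|+O(1)=a_j+O(1)$ for $j=2,3$.
\end{proof}

\section{Divisor at infinity}\label{sec:divisor}

Choose a second co-ordinate $\tilde z$ as in Subsection~\ref{ssec:normal}, with a different pole and the same form $d\xi$. It gives functions $\tilde q$ and $\tilde H=\tilde k^2$.
Where both $q$ and $\tilde q$ are bounded, Proposition~\ref{prop:growth} and Lemma~\ref{lem:sign} imply
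\begin{equation}\label{eq:transition}
  \tilde k=\pm k+O(1).
\end{equation}
Fix $\varrho$ so that $\tilde q$ is bounded on $\{|q|>\varrho\}$. We define $r=|k|$ where $|q|\le\varrho$, $r=|\tilde k|$ on the rest of $\M^\circ$, and $r=0$ outside $\M^\circ$.
By \eqref{eq:transition}, other choices change $r$ by $O(1)$, which does not affect our theorems.
In local arguments, $H$ always refers to a co-ordinate in which $q$ stays bounded.

Let $C\subset\M$ be a closed irreducible curve on which $\RH$ is not constant. Then $C$ is not compact, and $H$ has a pole at each of its ends. By \eqref{eq:transition}, the order of this pole does not depend on the co-ordinate. The sum of these orders is $\deg C$.
The next statement is the counterpart for surfaces. Fix a projective completion $\overline\M$ of $\M$.

\begin{prop}\label{prop:L}
Let $X$ be a smooth projective surface with a morphism to $\overline\M$ whose image meets $\M^\circ$. Assume that $q,H,\tilde H$ extend to morphisms $X\to\PP$.
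Then there is an effective divisor $L$ on $X$ with the following properties.
\begin{enumerate}
\item $L$ is the polar divisor of $H$ on $\{q\ne\infty\}$, and that of $\tilde H$ on $\{\tilde q\ne\infty\}$.
\item The support of $L$ is the preimage of $\overline\M\setminus\M$.
\item $L\cdot Z=0$ for every component $Z$ of $L$. In particular, $L$ is nef.
\end{enumerate}
\end{prop}

The assumption can be achieved by blowing up $X$. If $q$ is constant on $X$, we choose the poles of $z$ and $\tilde z$ different from its value.

\begin{proof}
The two polar divisors have the asserted support by the criterion preceding \eqref{eq:size}.
By \eqref{eq:transition}, on the overlap $\tilde H/H$ extends holomorphically across this support, with value $1$ on it.
So the two divisors glue. The transition function of $\O(L)|_Z$ is equal to $1$, hence $L\cdot Z=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:RH}}\label{sec:RH}

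Let $X$ be a resolution of the closure of $V$ in $\overline\M\times(\PP)^3$ to which Proposition~\ref{prop:L} applies.
We also arrange that $\supp L$, together with the zeros and poles of those $y_j$ that do not vanish identically, has simple normal crossings.
A \emph{solution} will be a point of $X$ over $V$ at which $y=\RH(x)$.

Call a prime divisor $Z\subset X$ \emph{polar} if some $y_j$ has a pole along it, and put $m_j=-\operatorname{ord}_Zy_j$.

\begin{lem}\label{lem:polar}
After a permutation of the indices, a polar divisor is of one of two types:
$$
  (+)\quad m_1,m_2>0,\ \ m_3=m_1+m_2;\qquad\qquad (-)\quad m_1=m_2>0\ge m_3 .
$$
\end{lem}

\begin{proof}
Let $m=\max m_j>0$. At least two terms of \eqref{eq:cubic} must have a pole of maximal order.
Suppose that all $m_j$ are positive. Then $\sum m_j\le2m$, since otherwise the cubic term alone is maximal. So only one $m_j$ equals $m$. The corresponding square must be matched by the cubic term, which gives type $(+)$.
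If $m_3\le0$, a single square of order $2m$ cannot be matched, so $m_1=m_2=m$.
\end{proof}

With $\varepsilon=\pm1$ denoting the type, we set $\omega_Z=m_2\omega_1-\varepsilon m_1\omega_2\neq0$ and
\begin{equation}\label{eq:cV}
  c(V)=\frac1{2\pi}\sum_{Z\text{ polar}}(L\cdot Z)\,|\omega_Z| .
\end{equation}

\begin{lem}\label{lem:positive}
We have $c(V)>0$.
\end{lem}

\begin{proof}
All terms of \eqref{eq:cV} are non-negative. Suppose that they vanish.
Then for each non-constant $y_j$, a general fiber of $y_j\colon X\to\PP$ has intersection number $0$ with $L$, so it is disjoint from $\supp L$.
The functions $\rho_i$ are holomorphic on this compact curve, hence locally constant. Thus $d\rho_i\wedge dy_j=0$ for all $i,j$.

By hypothesis, some $d\rho_i$ and some $dy_j$ are non-zero. So all six differentials are proportional.
But $(x,y)\mapsto(\RH(x),y)$ is injective on the dense open subset of $V$ where $x\in\M^\circ$, a contradiction.
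\end{proof}

Consider a sequence of solutions with $r\to\infty$ that converges in $X$. Its limit lies on $\supp L$.
By \eqref{eq:size}, $\|y\|$ grows faster than any power of $|H|$ along the sequence. So the limit also lies on a polar divisor $Z\not\subset\supp L$.
We call the finitely many points of this kind \emph{corners}.

\begin{prop}\label{prop:corner}
Let $e$ be the local intersection number of $L$ and $Z$ at a corner. The solutions in a small neighbourhood of this corner are isolated, and the number of them with $r\le R$ is
$$
  \frac{e\,|\omega_Z|}{2\pi}R+O(\log R).
$$
\end{prop}

\begin{proof}
Choose local co-ordinates $(\sigma,v)$ such that $Z=\{v=0\}$ and $H=\sigma^{-e}$. Each non-zero $y_j$ is a Laurent monomial in $\sigma,v$ times a unit. With $\ell=-\log v$, we get
\begin{equation}\label{eq:logy}
  \log|y_j|=m_j\re\ell+O(\log|k|).
\end{equation}
By \eqref{eq:size}, solutions near the corner satisfy $\re\ell\asymp|k|$.

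We first locate the solutions. Fix a small $\eta>0$, and consider the region where $\re\ell>\eta|k|$ and $|k|$ is large. There $y_1$ and $y_2$ are large.
The function $u$ of \eqref{eq:sheets} is zero or a monomial times a unit. It restricts to $-1$ on $Z$ in type $(+)$, and it vanishes on $Z$ in type $(-)$.
Hence $y$ lies on the sheet $S^\varepsilon$ throughout this region.

For a solution, fix the sign of $k$ by $\re(k\omega_1)>0$. Then \eqref{eq:growth}, \eqref{eq:logy} and Lemma~\ref{lem:sheet} give
$$
  \re(k\omega_1)=m_1\re\ell+O(\log|k|),\qquad \varepsilon\re(k\omega_2)=m_2\re\ell+O(\log|k|).
$$
So $k$ lies within $O(\log|k|)$ of the ray
$$
  \mathfrak r=\{k:\ \re(k\omega_Z)=0,\ \re(k\omega_1)>0\}.
$$

Next we linearize the equations. Let $\Sigma$ be a narrow sector about $\mathfrak r$, cut off by a distant line perpendicular to $\mathfrak r$.
On $\Sigma$ there are $e$ branches of $\sigma=k^{-2/e}$, and we count the solutions on each. Consider the convex domain
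$$
  \Omega=\{(k,\ell):\ k\in\Sigma,\ \re\ell>\eta|k|\}.
$$
On $\Omega$, both $y$ and $\RH(x)$ lie on $S^\varepsilon$. So the equation $y=\RH(x)$ reduces to $y_1=\rho_1$ and $y_2=\rho_2$.

The map $x$ takes values in $\M^\circ$ for $k\in\Sigma$ and $v$ in a fixed disc, including $v=0$.
By \eqref{eq:growth}, the moduli of $\rho_1e^{-k\omega_1}$ and $\rho_2e^{-\varepsilon k\omega_2}$ are bounded above and below there.
After shrinking $\Sigma$ and the disc, Lemma~\ref{lem:log} shows that their logarithms have derivatives $O(1/|k|)$ in $k$ and $O(1)$ in $v$.
The equations therefore take the form
\begin{equation}\label{eq:cornereq}
  A(k,\ell)+g(k,\ell)\in2\pi i\,\Z^2,\qquad A(k,\ell)=(m_1\ell-k\omega_1,\ m_2\ell-\varepsilon k\omega_2).
\end{equation}
Here $g$ is holomorphic and $2\pi i$-periodic in $\ell$, with $dg=O(1/|k|)$ and $g=O(\log|k|)$.

The map $A$ is invertible, and the point $A^{-1}(2\pi i\nu)$ has
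$$
  k=\frac{2\pi i\,(m_1\nu_2-m_2\nu_1)}{\omega_Z},\qquad \re\ell=\frac{\re(k\omega_1)}{m_1}.
$$
If $\eta$ is small, those points with $k\in\mathfrak r$ and $|k|$ large lie in $\Omega$, at distance $\asymp|k|$ from its boundary.
Apart from a bounded range of $k$, Lemma~\ref{lem:linear} puts them in bijection with the solutions of \eqref{eq:cornereq}, and shows that these solutions are isolated.
The bijection moves $k$ by $O(\log|k|)$ and commutes with $\ell\mapsto\ell+2\pi i$.

Since $\ell$ matters only modulo $2\pi i$, it remains to count $\nu$ modulo $\Z\cdot(m_1,m_2)$. Let $n=\gcd(m_1,m_2)$.
The homomorphism $\nu\mapsto m_1\nu_2-m_2\nu_1$ from this quotient to $\Z$ has image $n\Z$ and kernel of order $n$.
So the number of classes with $k\in\mathfrak r$ and $|k|\le R$ is $|\omega_Z|R/2\pi+O(1)$.
\end{proof}

Summing over the corners, we see that the solutions with $r$ large are isolated, and that their counting function is $c(V)R+O(\log R)$.

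On an end of an algebraic curve along which $H\to\infty$, the norm $\|y\|$ is bounded by a power of $|H|$. By \eqref{eq:size}, $r$ is therefore bounded on the solutions that lie on any given curve.
In particular, passing from $X$ to $V$ changes the count by $O(1)$. By Lemma~\ref{lem:positive}, no curve contains all the solutions. Theorem~\ref{thm:RH} follows.

\begin{proof}[Proof of Corollary~\ref{cor:Ax}]
Suppose that $\dim U=1$ and that $U$ lies in an irreducible algebraic surface $V$. Then Theorem~\ref{thm:RH} applies to $V$.
An irreducible component of the solution set containing $U$ has no isolated points, so it is compact. Hence $y$ is constant on it, contrary to the assumption.

Suppose that $\dim U=2$ and that its Zariski closure has dimension at most $3$. Cutting by a general hypersurface $\{y_1=\mathrm{const}\}$ that meets $U$ brings us back to the first case.
\end{proof}

\section{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

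Primes denote the objects at time $t'$, with the periods continued along the path.
Define an $\R$-linear automorphism $\iota$ of $\C$ by
$$
  \re(\iota(k)\,\omega_j')=\re(k\omega_j),\qquad j=1,2,3.
$$
Since $\tau\ne\tau'$, it is not $\C$-linear. The map
$$
  A(k,k')=(k\omega_1-k'\omega_1',\ k\omega_2-k'\omega_2')
$$
has determinant $D=\omega_2\omega_1'-\omega_1\omega_2'$. Both lattices have area $1$, so $|D|^2=\delta$. Solving for $k$, we get
\begin{equation}\label{eq:lattice}
  \Pi:=A^{-1}(2\pi i\,\Z^2)=\Bigl\{(k,\iota(k)):\ k\in\frac{2\pi i}{D}\Lambda'\Bigr\}.
\end{equation}
Thus $\Pi$ projects to a lattice of covolume $4\pi^2/\delta$ in the $k$-plane. By \eqref{eq:triangle}, $\Pi$ does not depend on which two indices are used to define $A$.

By a \emph{truncated cone} about a ray we mean a narrow open convex cone containing the ray, cut off by a distant perpendicular hyperplane.

\begin{prop}\label{prop:cone}
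Let $k_0\ne0$, and let $\Omega\subset\C^2$ be a truncated cone about the ray through $(k_0,\iota(k_0))$.
Let $(x,x')\colon\Omega\to\M^\circ\times\M'^\circ$ be holomorphic, with $q,q'$ bounded, $H=k^2$ and $H'=k'^2$. After shrinking $\Omega$, the following hold.
\begin{enumerate}
\item The solutions of $x'=\Phi(x)$ in $\Omega$ are isolated.
\item There is an injection from the set of these solutions to $\Pi$ that moves points by $O(\log|k|)$.
\item For some constant $C_0$, its image contains every point of $\Pi\cap\Omega$ at distance at least $C_0\log|k|$ from $\partial\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
At most one of the numbers $\re(k_0\omega_j)$ vanishes. We may assume that the first two have signs $\varepsilon_1,\varepsilon_2\in\{\pm1\}$.
For narrow $\Omega$, the numbers $\re(k\omega_j)$ and $\re(k'\omega_j')$ are large and have sign $\varepsilon_j$, for $j=1,2$.
By Lemma~\ref{lem:sheet}, $\RH(x)$ and $\RH'(x')$ lie on the same sheet. So the equation $x'=\Phi(x)$ reduces to $\rho_j=\rho_j'$ for $j=1,2$.

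Proposition~\ref{prop:growth} gives
$$
  \bigl(\varepsilon_j\log(\rho_j/\rho_j')\bigr)_{j=1,2}=A(k,k')+g(k,k'),
$$
where $g$ is holomorphic with bounded real part. By Lemma~\ref{lem:log}, on a smaller truncated cone we have $dg=O(1/|k|)$ and $g=O(\log|k|)$.
Now apply Lemma~\ref{lem:linear} to the equation $A+g\in2\pi i\,\Z^2$.
\end{proof}

Let $X$ be a resolution of the closure of $V$ in $\overline\M\times\overline\M{}'$ such that Proposition~\ref{prop:L} applies to both factors. It gives nef divisors $L$ and $L'$.
We also arrange that $H'/H$ is a morphism to $\PP$ for all four choices of co-ordinates.
We treat the two possibilities for $L\cdot L'$ in turn, and then count the solutions for products.

\subsection{Case $L\cdot L'>0$}\label{ssec:positive}

Let $N=\min(L,L')$, taken coefficient by coefficient. The divisors $L-N$ and $L'-N$ are disjoint, because locally they are the zeros and the poles of the morphism $H'/H$.
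Since $L\cdot N=0$, we obtain
$$
  0<L\cdot L'=L\cdot(L'-N)=N\cdot(L'-N).
$$
Choose a component $Z$ of $N$ with $Z\cdot(L'-N)>0$. As $Z\cdot L=Z\cdot L'=0$, we also have $Z\cdot(L-N)>0$.
So $Z$ meets both of these disjoint divisors, and hence lies in neither.
Thus $H$ and $H'$ have poles of the same order $e$ along $Z$, and $\mu=H'/H$ is non-constant on $Z$. By \eqref{eq:transition}, $\mu|_Z$ does not depend on the co-ordinates.

Near all but finitely many points of $Z$, there are local co-ordinates $(\sigma,\mu)$ with $H=\sigma^{-e}$.
Since $\iota$ is not $\C$-linear, the quotients $\iota(k)/k$ fill a circle of positive radius. We may therefore choose such a point at which $\mu=(\iota(k_0)/k_0)^2$ for some $k_0$.
The substitution
$$
  \sigma=k^{-2/e},\qquad\mu=(k'/k)^2
$$
defines a map to which Proposition~\ref{prop:cone} applies.

The resulting solutions accumulate at every point of an arc in $Z$. An algebraic curve in $X$ not containing $Z$ meets it in finitely many points. Hence the solutions are Zariski dense in $V$.

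\subsection{Case $L\cdot L'=0$}

Both $L$ and $L'$ are non-zero, since otherwise $\RH(x)$ or $\RH'(x')$ would be holomorphic on $X$, hence constant.
Let $X^\circ=X\setminus\supp(L+L')$. The map
$$
  (\RH(x),\RH'(x'))\colon X^\circ\to S\times S
$$
is proper and generically injective. Its image $W=(\RH\times\RH')(V)$ is a closed irreducible analytic surface.
The Stein factorization of this map is a connected normal Stein surface, which has only one end by the Hartogs extension theorem. So $\supp(L+L')$ is connected.

Every component of $L$ has intersection number $0$ with $L'$, so it is contained in $\supp L'$ or disjoint from it. The same holds with the roles exchanged. By connectedness, $\supp L=\supp L'$.
Let $c>0$ be maximal with $L'-cL\ge0$. This divisor omits a component of $\supp L$, and has intersection number $0$ with every component. By connectedness it vanishes.
Therefore
$$
  |H'|\asymp|H|^c
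$$
near the boundary of $X^\circ$. Exchanging the factors if necessary, assume $c\le1$.

\begin{lem}
The surface $W$ is algebraic.
\end{lem}

\begin{proof}
By \eqref{eq:size}, we have $\|y'\|\le C(1+\|y\|)^C$ on $W$ for some $C$.
Compose the first projection with a finite morphism $S\to\C^2$. This makes $W$ a finite branched covering of $\C^2$ on which all six co-ordinates have polynomial growth.
Their elementary symmetric functions over the fibers are polynomials. So $W$ lies in an algebraic surface, and is an irreducible component of it.
\end{proof}

\begin{lem}
The curves $E$ and $E'$ are isogenous.
\end{lem}

\begin{proof}
Restrict to a disc transverse to $\supp L$ at a general point. There $k'=\beta k^c(1+o(1))$ with $\beta\ne0$. Fix $j\in\{1,2\}$, and let $\arg k$ range over a bounded interval.
On all but finitely many rays, Proposition~\ref{prop:growth} gives $\log|\rho_1|$, $\log|\rho_2|$ and $\log|\rho_j'|$ up to $O(1)$.

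As $W$ is an algebraic surface, $\rho_1,\rho_2,\rho_j'$ satisfy a non-trivial polynomial relation. On each ray, two monomials of this relation have comparable size along a sequence tending to infinity.
So for some non-zero $(n_1,n_2,n)\in\Z^3$, the real part of
$$
  k(n_1\omega_1+n_2\omega_2)+nk'\omega_j'
$$
is bounded along such sequences on infinitely many rays.

A leading term $bk^a$ with $a>0$ and $b\neq0$ has vanishing real part on only finitely many rays. So the leading terms of the two summands must cancel. This forces $c=1$, $n\ne0$ and $n\beta\omega_j'\in\Lambda$.
Hence $\beta\Lambda'\subset\Q\Lambda$.
\end{proof}

This completes the proof of the first part of The\-o\-rem~\ref{thm:flow}.

\subsection{Case $V=C\times C'$}

Here $L\cdot L'=\deg C\cdot\deg C'>0$, so Zariski density follows from Subsection~\ref{ssec:positive}.

The pairs $(x,k)$, with $x$ far out on $C$ and $k^2=H(x)$, form an unramified covering of degree $\deg C$ of the exterior of a disc in the $k$-plane. The same holds for $C'$.
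Let $(x,x')$ be a solution with $r(x)$ large. By Proposition~\ref{prop:growth} and Lemma~\ref{lem:sign}, for each of the two choices of $k$ there is exactly one choice of $k'$ with
$$
  k'=\iota(k)+O(1).
$$

For each direction $k_0$, there are $\deg C\cdot\deg C'$ branches of $(x(k),x'(k'))$, and Proposition~\ref{prop:cone} applies to all of them.
By compactness, we can divide the $k$-plane into finitely many sectors such that, for $|k|$ large, the graph of $\iota$ over the closure of each sector lies inside one of the resulting cones.
On each branch and in each sector, the number of solutions with $|k|\le R$ differs from the corresponding number of points of $\Pi$ by $O(R\log R)$. Indeed, only points within $O(\log R)$ of the boundary of the truncated sector can contribute to the difference.

By \eqref{eq:lattice}, and since every solution was counted twice, the total is
$$
  \frac12\,\deg C\cdot\deg C'\cdot\pi R^2\cdot\frac{\delta}{4\pi^2}+O(R\log R).
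$$
This is the second part of Theorem~\ref{thm:flow}.

\begin{proof}[Proof of Corollary~\ref{cor:Dirichlet}]
Choose $z$ so that $q_0$ is finite. Since $P(q_0)\ne0$, equations \eqref{eq:H} and \eqref{eq:pH} determine a unique normal form with $q=q_0$ for each $p\in\C$.
Its residues are not scalar, so the parabolic lines are determined as well.
For $|p|$ large, the estimate in the proof of Proposition~\ref{prop:growth} shows that its character lies outside $F$, so it defines a point of $\M^\circ$.

The closure of $\{q=q_0\}$ in $\M$ is thus an irreducible curve with a single end, on which $H\sim p^2/P(q_0)$. Its degree is $2$, and the same holds for $\{q'=q_0'\}$.
The second part of Theorem~\ref{thm:flow} now gives the assertion.
\end{proof}

\end{document}
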